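\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\mcl}{\mathcal}
\newcommand{\la}{\left\langle}
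\newcommand{\ra}{\right\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the free energy upper bound]{A short proof of the free energy upper bound\\ for mean-field vector spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mourrat showed that the free energy of a mean-field vector spin glass, with a possibly nonconvex covariance and a general reference measure, is asymptotically bounded by the solution to an infinite-dimensional Hamilton-Jacobi equation. We give a short proof of this theorem under the same assumptions. It does not use the Ghirlanda-Guerra identities, ultrametricity, or any symmetry of the model. The required concentration of the overlap is obtained by differentiating the Parisi recursion twice.
\end{abstract}

\maketitle

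\section{Introduction}
\label{s.intro}

\subsection{Statement of the main result}
This paper gives an elementary proof of the main theorem of \cite{M.vector}, whose setting is as follows. We fix an integer $D \ge 1$, a locally Lipschitz function $\xi : \R^{D\times D} \to \R$, and finite-dimensional Hilbert spaces $(\mcl H_N)_{N \ge 1}$ of arbitrary dimensions. For $\si,\tau \in \mcl H_N^D$, we write
\begin{equation*}
\si\tau^* := (\si_d \cdot \tau_{d'})_{1 \le d,d' \le D}, \qquad \si \cdot \tau := \tr(\si\tau^*), \qquad |\si|^2 := \si \cdot \si.
\end{equation*}
Matrices carry the scalar product $a \cdot b := \tr(a^* b)$ and the associated norm, so that $|\si\tau^*| \le |\si|\,|\tau|$. For each $N$, the model consists of a probability measure $P_N$ on the ball $\{\si \in \mcl H_N^D : |\si|^2 \le N\}$ and of a centered Gaussian field $H_N$ on $\mcl H_N^D$ such that
\begin{equation*}
\E\left[H_N(\si) H_N(\tau)\right] = N \xi\left(\frac{\si\tau^*}{N}\right).
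\end{equation*}

Let $S^D$ be the space of symmetric $D$-by-$D$ matrices, ordered by the cone $S^D_+$ of positive semidefinite ones. The word ``increasing'' is meant in the wide sense. A \emph{regularization} of $\xi$ is a Lipschitz function $\bar\xi : S^D_+ \to \R$ that agrees with $\xi$ on the elements of $S^D_+$ with entries in $[-1,1]$, and such that $\bar \xi$ and all the maps $\bar\xi(\cdot + b) - \bar\xi$, $b \in S^D_+$, are increasing. A \emph{monotone} measure $\mu$ is the image of the Lebesgue measure under an increasing and right-continuous path $M_\mu : [0,1) \to S^D_+$. This path is determined by $\mu$; equivalent descriptions are in \cite[Section~2]{M.vector}. We write $\mu \in \mcl P_p^\uparrow(S^D_+)$ when $M_\mu \in L^p$.

\begin{theorem}[{\cite[Theorem~1.1]{M.vector}}]
\label{t.main1}
Suppose that the cascade transform of $P_N$ converges to $\psi : \mcl P_2^\uparrow(S^D_+) \to \R$ (Definition~\ref{d.cascade}). Given a regularization $\bar\xi$ of $\xi$, let $f$ be the solution, in the sense of Section~\ref{s.visc}, to
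\begin{equation}
\label{e.hj}
\left\{
\begin{aligned}
& \dr_t f - \int \bar\xi(\dr_\mu f)\,\dd\mu = 0 && \text{on } \R_+ \times \mcl P_2^\uparrow(S^D_+), \\
& f(0,\cdot) = \psi && \text{on } \mcl P_2^\uparrow(S^D_+).
\end{aligned}
\right.
\end{equation}
Then, for all $t \ge 0$,
\begin{equation*}
\liminf_{N \to \infty} -\frac 1 N \E \log \int \exp\left(\sqrt{2t}\,H_N(\si) - Nt\xi\left(\frac{\si\si^*}{N}\right)\right) \dd P_N(\si) \ge f(t,\de_0).
\end{equation*}
\end{theorem}

We also prove the more general version in which $\de_0$ is replaced by any $\mu \in \mcl P_2^\uparrow(S^D_+)$, see Theorem~\ref{t.main}.

Here is the idea. After an external field with $K$ levels is added, the free energy is computed by the Parisi recursion. Revealing the levels one at a time produces a martingale $m_1,\ldots,m_K$ of conditional means of the spin configuration. The equation \eqref{e.hj} holds approximately if, for most $k$, the overlap $\si\si'^*/N$ of two samples that are conditionally independent given the first $k$ levels is nearly deterministic. Since the martingale is bounded, most of its increments are small, and we only need to look at the corresponding levels. We then use a single inequality, \eqref{e.key}, which says that the second derivative of the recursion dominates a variance.
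\begin{itemize}
\item Applied to a translation of the field at level $k+1$, and combined with the nonnegativity of the Fisher information, it shows that $\si\si'^*$ is close to $m_k m_k^*$.
\item Applied to a dilation of the same field, it shows that $m_k m_k^*$ is close to its mean wherever the Hessian of the free energy is bounded from below.
\end{itemize}
The comparison with $f$ only involves points at which such a Hessian bound holds.

\subsection{Previous works}
For convex $\xi$ and product reference measures, the limit free energy is described by the Parisi formula and its extensions \cite{Guerra,Talagrand,P.book,P.multi,P.potts,P.vec}. This formula was recast as a Hamilton-Jacobi equation in \cite{M.parisi}. The bound of Theorem~\ref{t.main1} was first proved for the bipartite model in \cite{M.bipartite}, and then in general in \cite{M.vector}. It provides one of the two inequalities in the recent solutions of nonconvex multi-species models in \cite{CIM,CM}.

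The proof in \cite{M.vector} adds a family of perturbations to the energy, and uses the concentration of the free energy to derive the Ghirlanda-Guerra identities at contact points. It then calls on Panchenko's ultrametricity theorem \cite{P.ultra}, on a finitary form \cite{M.bipartite} of his synchronization theorem \cite{P.multi}, and on a combinatorial argument from \cite{P.potts} that disposes of the antisymmetric part of the overlap. All these steps are replaced here by the proof of Proposition~\ref{p.super}.

A different way around ultrametricity was found by Aronow and Lopatto \cite{AL}. They condition on the sampled configuration, apply the Brascamp-Lieb inequality to the Gaussian variables, and remove the conditioning by symmetry. Their ideas have led to the existence \cite{Ho} and to the identification \cite{BM,CHI} of the limit free energy of nonconvex models with product reference measures; see also \cite{Interp}. These results are two-sided, which ours is not. However, the conditioning is removed in \cite{BM,CHI} by restricting the spins to sets on which permutations of the sites act transitively, and Theorem~\ref{t.main1} assumes no such structure. We are not aware of a proof other than that of \cite{M.vector} which covers general $P_N$. The argument below needs neither symmetry, nor log-concavity, nor stochastic calculus.

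Several of our ingredients are borrowed. The strategy of exploiting the Hessian bound at a contact point is that of \cite{M.bipartite,M.vector}. The derivative formulas of Section~\ref{s.enriched} are standard, and the martingale $(m_k)$ already appears in the proof of \cite[Proposition~3.6]{M.vector}. It is central in \cite{AL,BM}, and the comparison between the Hessian of the recursion and the conditional covariance of the spins is used in \cite{AL}. We take the first exponent of the recursion to be positive, as in the study of fractional moments in \cite{T.ld,AL}. The covariance bound~\eqref{e.cov} is an analogue of an estimate from stochastic localization \cite{Eldan,EM}. Averaging over levels to make martingale increments small is a familiar device, used for diluted models in \cite{OpenAI}. Finally, Section~\ref{s.visc} is a doubling of variables \cite{CIL}, together with the observation from \cite{CX.cones,CX.spin} that a monotone nonlinearity makes the boundary condition irrelevant. Our contribution is to show that, at contact points, these elementary tools suffice to make the whole overlap matrix concentrate.

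\subsection{Organization of the paper}
Section~\ref{s.enriched} defines the enriched free energy, states the general form of the result, and differentiates the recursion. Section~\ref{s.visc} recalls the meaning of~\eqref{e.hj} and proves a comparison principle. Section~\ref{s.super} contains the overlap estimate and concludes. We use three textbook facts without proof: the cascade formula~\eqref{e.cascade}, the Gaussian interpolation formula \eqref{e.interp}, and the Gaussian concentration inequality \eqref{e.gauss.conc}. We rely on \cite{M.vector} only for the construction of the objects that appear in the statement.

\section{Enriched free energy}
\label{s.enriched}

\subsection{Definition and general form of the result}
Let $K \ge 1$. Given $q = (q_1,\ldots,q_K) \in (S^D)^K$, we always write
\begin{equation*}
b_k := q_k - q_{k-1}, \qquad \text{with } q_0 := 0.
\end{equation*}
Let $U_K$ be the open convex cone on which $b_1,\ldots,b_K$ are positive definite, and let $\bar U_K$ be its closure. We take $t \ge 0$, $q \in \bar U_K$, and
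\begin{equation}
\label{e.zeta}
0 \le \zeta_1 < \zeta_2 < \cdots < \zeta_{K+1} = 1.
\end{equation}
A matrix $a$ acts on $\mcl H_N^D$ by $(a\si)_d := \sum_{d'} a_{dd'}\si_{d'}$. Let $z_1,\ldots,z_K$ be standard Gaussian vectors in $\mcl H_N^D$, independent of each other and of $H_N$, and set
\begin{equation*}
g_k(\si) := \sqrt{2b_k}\,z_k \cdot \si - b_k \cdot \si\si^* + \mathbf 1_{\{k=1\}} \left(\sqrt{2t}\,H_N(\si) - Nt\xi\left(\frac{\si\si^*}{N}\right)\right).
\end{equation*}
These are independent Gaussian fields. The field $g_k$ has mean $-c_k(\si,\si)$ and covariance $2c_k(\si,\tau)$, where
\begin{equation}
\label{e.ck}
c_k(\si,\tau) := b_k \cdot \si\tau^* + \mathbf 1_{\{k=1\}} \, Nt\xi\left(\frac{\si\tau^*}{N}\right).
\end{equation}

The monotone measures of finite support are those of the form
\begin{equation}
\label{e.mu}
\mu = \sum_{k=1}^K (\zeta_{k+1} - \zeta_k)\de_{q_k}, \qquad \text{with } \zeta_1 = 0.
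\end{equation}
For such a measure, let $(v_\al)_{\al \in \N^{K-1}}$ be a Poisson-Dirichlet cascade with parameters $\zeta_2,\ldots,\zeta_K$, see \cite[Chapter~2]{P.book}. It is a random probability measure on the leaves of the rooted tree of depth $K-1$ and infinite degree. Independently of the cascade, we attach an independent copy of $g_k$ to each vertex of depth $k-1$, and we let $g^\al$ be the sum of the $K$ fields on the path from the root to the leaf $\al$. The \emph{enriched free energy} is
\begin{equation}
\label{e.def.F}
\bar F_N(t,\mu) := -\frac 1 N \E \log \sum_{\al \in \N^{K-1}} v_\al \int e^{g^\al(\si)}\,\dd P_N(\si).
\end{equation}
This is the definition in \cite[Section~3]{M.vector}, with the levels numbered from $1$. The next proposition is routine, and is proved at the end of the section. We write $\|\xi\| := \sup_{|a| \le 1}|\xi(a)|$.

\begin{proposition}[Continuity and reduction to finite support]
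\label{p.lip}
The quantity \eqref{e.def.F} does not depend on the representation \eqref{e.mu} of $\mu$, and
\begin{equation}
\label{e.lip}
|\bar F_N(t,\mu) - \bar F_N(t',\mu')| \le \|\xi\|\,|t-t'| + \|M_\mu - M_{\mu'}\|_{L^1}.
\end{equation}
Hence $\bar F_N$ extends by continuity to $\R_+ \times \mcl P_1^\uparrow(S^D_+)$. Moreover, there are finitely supported probability measures $P_N'$ on the balls $\{|\si|^2 \le N\}$ whose enriched free energies satisfy $\bar F_N' - \bar F_N \to 0$ pointwise as $N \to \infty$.
\end{proposition}

\begin{definition}
\label{d.cascade}
The \emph{cascade transform} of $P_N$ is the function $\bar F_N(0,\cdot)$. Its convergence to $\psi$ is understood pointwise on $\mcl P_2^\uparrow(S^D_+)$.
\end{definition}

Theorem~\ref{t.main1} is the case $\mu = \de_0$ of the following result.

\begin{theorem}[{\cite[Theorem~3.4]{M.vector}}]
\label{t.main}
In the setting of Theorem~\ref{t.main1}, for all $t \ge 0$ and $\mu \in \mcl P_2^\uparrow(S^D_+)$,
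\begin{equation*}
\liminf_{N \to \infty} \bar F_N(t,\mu) \ge f(t,\mu).
\end{equation*}
\end{theorem}

\subsection{The recursion and its derivatives}
Replacing $P_N$ by $P_N'$ affects neither the assumption nor the conclusion of Theorem~\ref{t.main}. Outside of the proof of Proposition~\ref{p.lip}, we therefore assume from now on that $P_N$ has a finite support $\Sigma$, and we view $H_N$ and the~$g_k$ as Gaussian vectors in $\R^\Sigma$.

We allow for any exponents as in \eqref{e.zeta}, including $\zeta_1 > 0$. Consider the independent random variables
\begin{equation*}
\omega_1 := (H_N,z_1), \qquad \omega_k := z_k \quad (2 \le k \le K), \qquad \omega_{K+1} := \si \sim P_N,
\end{equation*}
and write $\E_{\omega_k}$ for the integration over $\omega_k$ alone. The \emph{Parisi recursion} is
\begin{equation}
\label{e.rec}
X_{K+1} := \sum_{k=1}^K g_k(\si), \qquad X_{k-1} := \frac 1 {\zeta_k} \log \E_{\omega_k} e^{\zeta_k X_k} \quad (1 \le k \le K+1),
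\end{equation}
where the last step is read as $X_0 := \E X_1$ if $\zeta_1 = 0$. Thus $X_k$ is a function of $\omega_1,\ldots,\omega_k$. We set
\begin{equation}
\label{e.def.G}
G(t,q) := -\frac{X_0}{N}.
\end{equation}
The formula for averages over a cascade \cite[Theorem~2.9]{P.book}, applied conditionally on $\omega_1$, states that for $\mu$ as in \eqref{e.mu},
\begin{equation}
\label{e.cascade}
\bar F_N(t,\mu) = -\frac{\E X_1}{N}.
\end{equation}
In particular, $\bar F_N(t,\mu) = G(t,q)$ when $\zeta_1 = 0$.

For $k \le K$, we can write $X_k = \Phi_k(g_1 + \cdots + g_k)$, where $\Phi_K(h) := \log \int e^{h}\,\dd P_N$, and where $\Phi_k : \R^\Sigma \to \R$ depends on $(t,q)$ only through $c_{k+1},\ldots,c_K$. By backward induction, $\Phi_k$ is smooth and its derivatives of each positive order are bounded. This justifies the differentiations under the expectation and the integrations by parts below. It also shows that $G$ is continuous on $\R_+ \times \bar U_K$ and smooth on $(0,\infty) \times U_K$.

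We denote by $\bE$ the expectation under the tilted law of $(\omega_1,\ldots,\omega_{K+1})$ with density
\begin{equation*}
\prod_{k=1}^{K+1} e^{\zeta_k(X_k - X_{k-1})}.
\end{equation*}
The $k$-th factor has integral $1$ under $\E_{\omega_k}$, so it is the conditional density of $\omega_k$ given the previous variables. We write $\bE_k$ and $\Var_k$ for the conditional expectation and variance given $\omega_1,\ldots,\omega_k$ under this law, with $\bE_0 = \bE$ and $\Var_0 = \Var$. The bracket $\la \cdot \ra_k$ averages over two independent samples $\si,\si'$ from the conditional law of $\si$ given $\omega_1,\ldots,\omega_k$. Finally, we set
\begin{equation*}
m_k := \bE_k[\si], \qquad p_k := \frac 1 N \bE[m_k m_k^*].
\end{equation*}
The sequence $(m_k)$ is a martingale with $|m_k|^2 \le N$, so that
\begin{equation}
\label{e.mart}
\bE_k[m_{k+1} m_{k+1}^*] = m_k m_k^* + \bE_k[(m_{k+1} - m_k)(m_{k+1} - m_k)^*].
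\end{equation}
In particular,
\begin{equation}
\label{e.order}
0 \le p_1 \le \cdots \le p_K \quad \text{and} \quad |p_k| \le 1.
\end{equation}

\begin{lemma}[Second derivatives dominate variances]
\label{l.chain}
Let $Y$ and $Z$ be functions of $\omega_1,\ldots,\omega_{K+1}$ that are affine in the Gaussian variables for each $\si$. Start the recursion \eqref{e.rec} from $X_{K+1} + sY + \frac{s^2}{2} Z$, and denote the derivatives at $s = 0$ by dots. For $0 \le k \le K$, we have
\begin{equation}
\label{e.chain}
\dot X_k = \bE_k[Y], \qquad \ddot X_k = \bE_k[Z] + \sum_{j=k+1}^{K+1} \zeta_j \, \bE_k\big[\dot X_j^2 - \dot X_{j-1}^2\big],
\end{equation}
and therefore
\begin{equation}
\label{e.key}
\ddot X_k \ge \bE_k[Z] + \zeta_{k+1} \Var_k(Y).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating one step of \eqref{e.rec} gives
\begin{equation}
\label{e.one.step}
\dot X_{j-1} = \bE_{j-1}[\dot X_j], \qquad \ddot X_{j-1} = \bE_{j-1}[\ddot X_j] + \zeta_j \, \bE_{j-1}\big[\dot X_j^2 - \dot X_{j-1}^2\big],
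\end{equation}
and \eqref{e.chain} follows by iteration. Since $(\dot X_j)$ is a martingale ending at $Y$, the expectations in the sum in \eqref{e.chain} are nonnegative and add up to $\Var_k(Y)$. Each of them has a coefficient $\zeta_j \ge \zeta_{k+1}$.
\end{proof}

\begin{proposition}[First derivatives]
\label{p.deriv}
Let $(t,q) \in (0,\infty) \times U_K$ and $1 \le k \le K$. If the increments other than $b_k$ are kept fixed, then
\begin{equation}
\label{e.db}
\dr_{b_k} X_{k-1} = -\sum_{j=k}^K (\zeta_{j+1} - \zeta_j)\,\bE_{k-1}[m_j m_j^*].
\end{equation}
Moreover,
\begin{equation}
\label{e.dG}
\dr_{q_k} G = (\zeta_{k+1} - \zeta_k)\,p_k, \qquad \dr_t G = \sum_{j=1}^K (\zeta_{j+1} - \zeta_j)\,\bE \la \xi\left(\frac{\si\si'^*}{N}\right) \ra_j.
\end{equation}
\end{proposition}

\begin{proof}
If the mean $\theta$ and the covariance $2c$ of a Gaussian vector $g$ depend smoothly on a parameter $s$, and if $\varphi$ is smooth with derivatives of at most exponential growth, then the Gaussian interpolation formula reads
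\begin{equation}
\label{e.interp}
\frac{\dd}{\dd s} \E[\varphi(g)] = \E\big[\dot c \cdot \nabla^2\varphi(g) + \dot\theta \cdot \nabla\varphi(g)\big].
\end{equation}
Let $c_k$ vary with $s$ while the other $c_j$ stay fixed. Applying \eqref{e.interp} to $e^{\zeta_k \Phi_k}$, or to $\Phi_k$ if $\zeta_k = 0$, we get
\begin{equation}
\label{e.heat}
\dot X_{k-1} = \bE_{k-1}\Big[\dot c_k \cdot \big(\nabla^2\Phi_k + \zeta_k \nabla\Phi_k \otimes \nabla\Phi_k\big) - \sum_{\tau \in \Sigma} \dot c_k(\tau,\tau)\,\dr_\tau \Phi_k\Big],
\end{equation}
with the derivatives of $\Phi_k$ evaluated at $g_1 + \cdots + g_k$. For a direction $h \in \R^\Sigma$, we use \eqref{e.chain} with $Y = h(\si)$ and $Z = 0$. This gives $\dr_h \Phi_k = \la h(\si) \ra_k$ and, after a summation by parts,
\begin{equation*}
\dr_h^2 \Phi_k + \zeta_k (\dr_h \Phi_k)^2 = \la h(\si)^2 \ra_k - \sum_{j=k}^K (\zeta_{j+1} - \zeta_j)\,\bE_k \la h(\si) h(\si') \ra_j.
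\end{equation*}
The symmetric matrix $\dot c_k$ is a linear combination of matrices $h \otimes h$. The two terms $\la \dot c_k(\si,\si) \ra_k$ that arise in \eqref{e.heat} therefore cancel, leaving
\begin{equation*}
\dot X_{k-1} = -\sum_{j=k}^K (\zeta_{j+1} - \zeta_j)\,\bE_{k-1} \la \dot c_k(\si,\si') \ra_j.
\end{equation*}
We also have $\dot X_0 = \bE[\dot X_{k-1}]$, as in \eqref{e.one.step}. In view of \eqref{e.ck} and of $\la \si\si'^* \ra_j = m_j m_j^*$, this proves \eqref{e.db} and the formula for $\dr_t G$. The formula for $\dr_{q_k} G$ follows since $\dr_{q_k} = \dr_{b_k} - \dr_{b_{k+1}}$ for $k < K$, and $\dr_{q_K} = \dr_{b_K}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.lip}]
\emph{Step 1.} Suppose that $P_N$ has finite support. A level $k \ge 2$ with $b_k = 0$ satisfies $X_{k-1} = X_k$, so it can be inserted or deleted without changing \eqref{e.cascade}. Hence $\bar F_N(t,\mu)$ does not depend on the representation of $\mu$. Representing $\mu$ and $\mu'$ with the same exponents, we obtain \eqref{e.lip} from \eqref{e.dG} and $|p_k| \le 1$.

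\emph{Step 2.} For general $P_N$, let $r_n$ be a measurable map from the ball $\{|\si|^2 \le N\}$ to a finite subset of it, with $|r_n(\si) - \si| \le 1/n$. Let $\bar F_{N,n}$ be the enriched free energy of the image of $P_N$ under $r_n$. Fix $N$, $t$, and a representation \eqref{e.mu}. Denote by $\mcl Z$ the argument of the logarithm in \eqref{e.def.F}, and by $\mcl Z_n$ the same quantity with $g^\al(r_n(\si))$ in place of $g^\al(\si)$. The Gaussian field $g^\al$ has a continuous mean and a continuous covariance, which do not depend on $\al$. On the ball, the map $\si \mapsto e^{g^\al(\si)}$ is thus uniformly continuous in $L^2$, and $e^{-g^\al(\si)}$ is bounded in $L^2$. By Jensen's inequality, $\mcl Z_n \to \mcl Z$ in $L^2$, while $\mcl Z^{-1}$ and $\mcl Z_n^{-1}$ are bounded in $L^2$. Since
\begin{equation*}
|\log \mcl Z_n - \log \mcl Z| \le |\mcl Z_n - \mcl Z| \left(\mcl Z_n^{-1} + \mcl Z^{-1}\right),
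\end{equation*}
we get $\bar F_{N,n}(t,\mu) \to \bar F_N(t,\mu)$, and the conclusions of Step 1 pass to the limit.

Now take a dense sequence $(t_i,\mu_i)$ in $\R_+ \times \mcl P_1^\uparrow(S^D_+)$ with each $\mu_i$ of finite support, and choose $n(N)$ so that $|\bar F_{N,n(N)} - \bar F_N| \le 1/N$ at its first $N$ points. By \eqref{e.lip}, the difference $\bar F_{N,n(N)} - \bar F_N$ tends to zero everywhere.
\end{proof}

\section{Viscosity solutions}
\label{s.visc}

\subsection{Meaning of the equation}
In \cite[Section~4]{M.vector}, the solution to \eqref{e.hj} is defined through finite-dimensional approximations, as follows. For $q \in \bar U_K$ and $\mu \in \mcl P_1^\uparrow(S^D_+)$, let
\begin{equation*}
\mu_q := \frac 1 K \sum_{k=1}^K \de_{q_k}, \qquad q^{(K)}(\mu) := \left(K \int_{(k-1)/K}^{k/K} M_\mu(r)\,\dd r\right)_{1 \le k \le K} \in \bar U_K.
\end{equation*}
Let $\bar U_K^* := \{n \in (S^D)^K : n \cdot q \ge 0 \text{ for all } q \in \bar U_K\}$ be the dual cone, and set
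\begin{align*}
\sh_K(p) & := \frac 1 K \sum_{k=1}^K \bar\xi(K p_k) && (p \in \bar U_K), \\
\sH_K(p) & := \inf\big\{\sh_K(p') \ : \ p' \in \bar U_K, \ p' - p \in \bar U_K^*\big\} && (p \in (S^D)^K).
\end{align*}
(These two functions agree on $\bar U_K$, but we will not need this.) From now on, $\nabla$ denotes the gradient in $q$. Let $f^{(K)} : \R_+ \times \bar U_K \to \R$ be the Lipschitz viscosity solution to
\begin{equation}
\label{e.hjK}
\dr_t u - \sH_K(\nabla u) = 0 \quad \text{in } (0,\infty) \times U_K,
\end{equation}
with Neumann boundary condition and with $f^{(K)}(0,q) = \psi(\mu_q)$. The solution to \eqref{e.hj} is by definition
\begin{equation}
\label{e.def.f}
f(t,\mu) := \lim_{K \to \infty} f^{(K)}\big(t,q^{(K)}(\mu)\big).
\end{equation}

Besides its initial value, all we use about $f^{(K)}$ is that it is a Lipschitz \emph{subsolution} to~\eqref{e.hjK}. For a function $u$, this means that $\dr_t \phi \le \sH_K(\nabla\phi)$ at every point of $(0,\infty) \times U_K$ at which $u - \phi$ has a local maximum, whenever $\phi$ is smooth near this point. The existence of $f^{(K)}$ and of the limit \eqref{e.def.f} only serves to give a meaning to the statement: our proof applies to any such subsolutions, with a $\limsup$ in \eqref{e.def.f}.

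The only property of the nonlinearity that we need is immediate from its definition. With $\iota := (\Id,\ldots,\Id) \in \bar U_K$ and $V := K\sqrt D\,\|\bar\xi\|_{\mathrm{Lip}}$, we have for all $p \in \bar U_K$, $\beta \ge 0$ and $n \in \bar U_K^*$ that
\begin{equation}
\label{e.H}
\sH_K(p + \beta\iota - n) \le \sh_K(p + \beta\iota) \le \sh_K(p) + V\beta.
\end{equation}

\subsection{A comparison principle}
Given a smooth function $G_N$ on $(0,\infty) \times U_K$ and $\lambda \ge 1$, we denote by $\mcl C_N(\lambda)$ the set of points $(t,q) \in (0,\infty) \times U_K$ such that
\begin{equation}
\label{e.contact}
\nabla^2 G_N(t,q) \ge -\lambda\,\Id \qquad \text{and} \qquad b_k \ge \lambda^{-1}\,\Id \quad (1 \le k \le K).
\end{equation}
To compare $G_N$ with a subsolution, it suffices to check the equation on these sets.

\begin{proposition}[Comparison principle]
\label{p.comp}
Let $u : \R_+ \times \bar U_K \to \R$ be a Lipschitz subsolution to \eqref{e.hjK}. Let $G_N : \R_+ \times \bar U_K \to \R$ be Lipschitz uniformly in $N$, and smooth with $\nabla G_N \in \bar U_K$ on $(0,\infty) \times U_K$. Assume that $G_N(0,\cdot) \to u(0,\cdot)$ pointwise, and that for some $\ep \ge 0$ and every $\lambda \ge 1$,
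\begin{equation}
\label{e.comp.ass}
\liminf_{N \to \infty} \, \inf_{\mcl C_N(\lambda)} \big(\dr_t G_N - \sh_K(\nabla G_N)\big) \ge -\ep.
\end{equation}
Then $\liminf_{N \to \infty} G_N(t,q) \ge u(t,q) - \ep t$ for all $(t,q) \in \R_+ \times \bar U_K$.
\end{proposition}

\begin{proof}
Suppose not. By the Lipschitz bounds, there are $y_* = (t_*,q_*) \in \R_+ \times U_K$, $\gamma > \ep$ and $\de > 0$ such that $u(y_*) - G_N(y_*) - \gamma t_* \ge 3\de$ along a subsequence, to which we restrict $N$.

\emph{Step 1.} We construct a contact point. Fix $T > t_*$, and define on $\Omega := [0,T) \times U_K$ the penalty
\begin{equation*}
\pi(t,q) := e^{\iota \cdot q + Vt} + \sum_{k=1}^K \tr(b_k^{-1}) + \frac 1 {T-t}.
\end{equation*}
Since $\iota \cdot q \ge |q|$, it grows faster than linearly, and its sublevel sets are compact subsets of~$\Omega$. The middle term does not increase when $q$ moves in a direction of $\bar U_K$, so
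\begin{equation}
\label{e.pi}
\dr_t \pi \ge V e^{\iota \cdot q + Vt}, \qquad \nabla\pi \in e^{\iota \cdot q + Vt}\,\iota - \bar U_K^*.
\end{equation}
Fix $\kappa > 0$ with $2\kappa\pi(y_*) \le \de$. For $L \ge 1$ and for $y = (t,q)$, $y' = (t',q')$ in $\Omega$, let
\begin{equation*}
\Psi_N(y,y') := u(y) - G_N(y') - \gamma t - \frac L 2 |y-y'|^2 - \kappa\pi(y) - \kappa\pi(y').
\end{equation*}
We have $\Psi_N(y_*,y_*) \ge 2\de$. The functions $u$ and $G_N$ grow at most linearly, uniformly in $N$, so $\{\Psi_N \ge 0\} \subseteq Q \times Q$ for a compact set $Q \subseteq \Omega$ that depends on neither $N$ nor $L$. Hence $\Psi_N$ attains its maximum at some $(y,y') \in Q \times Q$, and $L|y-y'|^2$ is bounded uniformly in $N$ and $L$. If $t = 0$ or $t' = 0$, then
\begin{equation*}
2\de \le u(y) - G_N(y') \le \sup_{Q \cap (\{0\} \times U_K)} (u - G_N) + C L^{-1/2},
\end{equation*}
with $C$ independent of $N$ and $L$. We fix $L$ so that $CL^{-1/2} \le \de$. By the Lipschitz bounds, the convergence of $G_N(0,\cdot)$ is locally uniform. It follows that $t > 0$ and $t' > 0$ for all large $N$.

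\emph{Step 2.} We write the optimality conditions. The smooth function $G_N + \kappa\pi + \frac L 2 |y - \cdot|^2$ has an interior minimum at $y' \in Q$. The second-order condition shows that $y' \in \mcl C_N(\lambda)$ for some $\lambda$ that does not depend on $N$. The first-order condition is
\begin{equation*}
L(y-y') = (\dr_t,\nabla)(G_N + \kappa\pi)(y').
\end{equation*}
Since $\Psi_N(\cdot,y')$ has an interior maximum at $y$, the subsolution property of $u$ then gives
\begin{equation*}
\gamma + \dr_t G_N(y') + \kappa\dr_t\pi(y') + \kappa\dr_t\pi(y) \le \sH_K\big(\nabla G_N(y') + \kappa\nabla\pi(y') + \kappa\nabla\pi(y)\big).
\end{equation*}
Let $\beta := \kappa e^{\iota \cdot q + Vt} + \kappa e^{\iota \cdot q' + Vt'}$. By \eqref{e.pi} and \eqref{e.H}, we obtain
\begin{equation*}
\gamma + \dr_t G_N(y') + V\beta \le \sh_K(\nabla G_N(y')) + V\beta.
\end{equation*}
As $\gamma > \ep$, this contradicts \eqref{e.comp.ass}.
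\end{proof}

\section{The free energy is an approximate supersolution}
\label{s.super}

We fix $K \ge 1$. For $N > K^2$, we let $G_N$ be the function \eqref{e.def.G} with the exponents
\begin{equation*}
\zeta_1 := N^{-1/2}, \qquad \zeta_k := \frac{k-1}{K} \quad (2 \le k \le K+1).
\end{equation*}
The choice $\zeta_1 = 0$ would give $\bar F_N(t,\mu_q)$. We take $\zeta_1 > 0$ so that \eqref{e.key}, for $k = 0$, controls all the fluctuations at once, including those due to $H_N$. By \eqref{e.dG} and \eqref{e.order}, the functions $G_N$ are Lipschitz uniformly in $N$, and
\begin{equation}
\label{e.grad}
K \nabla G_N = \big((1 - K\zeta_1)p_1, p_2, \ldots, p_K\big) \in \bar U_K.
\end{equation}

\begin{proposition}[The equation at contact points]
\label{p.super}
There is a constant $C < \infty$, depending only on $D$ and $\xi$, such that for all $K \ge 1$, $N > K^2$ and $\lambda \ge 1$, we have on $\mcl C_N(\lambda)$ that
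\begin{equation*}
\big|\dr_t G_N - \sh_K(\nabla G_N)\big| \le C\left(K^{-1/2} + \lambda^{1/2} K^{3/2} N^{-1/4}\right).
\end{equation*}
\end{proposition}

\begin{proof}
We work at a fixed point $(t,q) \in \mcl C_N(\lambda)$. The matrices listed in \eqref{e.grad} belong to $S^D_+$ and have norm at most $1$, so $\bar\xi$ and $\xi$ agree at each of them. We compare the formula \eqref{e.dG} for $\dr_t G_N$ with $\sh_K(\nabla G_N)$ term by term. The levels $1$ and $K$ contribute at most $2\|\xi\|/K$ each. Since $\xi$ is Lipschitz on the unit ball,
\begin{equation}
\label{e.error}
\big|\dr_t G_N - \sh_K(\nabla G_N)\big| \le \frac C K + \frac C K \sum_{k=2}^{K-1} \bE \la \left|\frac{\si\si'^*}{N} - p_k\right| \ra_k.
\end{equation}
In the first two steps, we fix $k \in \{2,\ldots,K-1\}$ and write
\begin{equation*}
b := b_{k+1}, \qquad \Delta_k := \bE_k\big[|m_{k+1} - m_k|^2\big], \qquad \rho_k := \frac 1 N \bE[\Delta_k].
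\end{equation*}

\emph{Step 1.} We translate $z_{k+1}$ to show that
\begin{equation}
\label{e.step1}
\frac 1 N \bE \la |\si\si'^* - m_k m_k^*| \ra_k \le 2\sqrt D \left(\frac{\lambda K^2}{N} + \rho_k\right)^{1/2}.
\end{equation}
Under the tilted law and given $\omega_1,\ldots,\omega_k$, the vector $z_{k+1}$ has a Lebesgue density proportional to $e^{-W}$, where $W := \frac 1 2 |z_{k+1}|^2 - \zeta_{k+1} X_{k+1}$. Let $v \in \mcl H_N^D$ and $w := (2b)^{-1/2} v$, and let $\dr_w$ be the derivative in $z_{k+1}$ in the direction $w$. Replacing $z_{k+1}$ by $z_{k+1} + sw$ adds $s\,v \cdot \si$ to $X_{K+1}$, so \eqref{e.key} gives
\begin{equation*}
\dr_w^2 X_{k+1} \ge \zeta_{k+2} \Var_{k+1}(v \cdot \si).
\end{equation*}
An integration by parts then yields
\begin{equation*}
0 \le \bE_k\big[(\dr_w W)^2\big] = \bE_k\big[\dr_w^2 W\big] \le |w|^2 - \zeta_{k+1}\zeta_{k+2}\,\bE_k\big[\Var_{k+1}(v \cdot \si)\big].
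\end{equation*}
We have $\zeta_{k+1}\zeta_{k+2} \ge K^{-2}$, and $|w|^2 \le \lambda|v|^2$ by \eqref{e.contact}. Therefore
\begin{equation}
\label{e.cov}
\bE_k\big[\Var_{k+1}(v \cdot \si)\big] \le \lambda K^2 |v|^2,
\end{equation}
and by the law of total variance,
\begin{equation*}
\Var_k(v \cdot \si) = \bE_k\big[\Var_{k+1}(v \cdot \si)\big] + \Var_k(v \cdot m_{k+1}) \le (\lambda K^2 + \Delta_k)\,|v|^2.
\end{equation*}
This holds for every $v$ and every value of $\omega_1,\ldots,\omega_k$. For $\tau \in \mcl H_N^D$, the entry $(d,d')$ of the matrix $(\si - m_k)\tau^*$ has the form $v \cdot (\si - m_k)$ with $|v| = |\tau_{d'}|$. If $|\tau|^2 \le N$, summing over the entries gives
\begin{equation*}
\la |(\si - m_k)\tau^*|^2 \ra_k \le DN(\lambda K^2 + \Delta_k).
\end{equation*}
We apply this with $\tau = \si'$ and with $\tau = m_k$ to the two terms of
\begin{equation*}
\si\si'^* - m_k m_k^* = (\si - m_k)\si'^* + \big((\si' - m_k) m_k^*\big)^*,
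\end{equation*}
and obtain \eqref{e.step1} by the Cauchy-Schwarz inequality.

\emph{Step 2.} We dilate $z_{k+1}$ to show that
\begin{equation}
\label{e.step2}
\bE\left|\frac{m_k m_k^*}{N} - p_k\right| \le 2\rho_k + C\lambda^{1/2} K^{3/2} N^{-1/4}.
\end{equation}
Let $a \in S^D$ with $|a| = 1$, and for $s$ near $0$, let
\begin{equation*}
A_s := \Id + \frac s 2 \, a b^{-1}, \qquad b(s) := A_s b A_s^* = b + sa + \frac{s^2}{4}\,a b^{-1} a.
\end{equation*}
We replace $g_{k+1}(\si)$ by $A_s \sqrt{2b}\,z_{k+1} \cdot \si - b(s) \cdot \si\si^*$. This changes $X_{K+1}$ as in Lemma~\ref{l.chain}, for some $Y$ and for
\begin{equation*}
Z = -\tfrac 1 2 (a b^{-1} a) \cdot \si\si^* \ge -\lambda N.
\end{equation*}
The new field has the law that $g_{k+1}$ would have if $b_{k+1}$ were $b(s)$. Hence $X_0,\ldots,X_k$ are those associated with the parameters $q_j(s) := q_j + \mathbf 1_{\{j > k\}}(b(s) - b)$. This has two consequences. First, by \eqref{e.db},
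\begin{equation*}
\bE_k[Y] = \dot X_k = -\frac 1 K \, a \cdot R_k, \qquad \text{where } R_k := \sum_{j=k+1}^K \bE_k[m_j m_j^*].
\end{equation*}
Second, since $X_0 = -N G_N(t,q(s))$,
\begin{equation*}
\ddot X_0 = -N\big(\dot q \cdot \nabla^2 G_N \, \dot q + \nabla G_N \cdot \ddot q\big) \le \lambda K N.
\end{equation*}
Here we used \eqref{e.contact}, the bound $|\dot q|^2 \le K$, and the fact that all the components of $\nabla G_N$ and of $\ddot q$ are in $S^D_+$. The inequality \eqref{e.key} at level $0$ now gives
\begin{equation*}
\frac{\zeta_1}{K^2} \Var(a \cdot R_k) \le \zeta_1 \Var(Y) \le \ddot X_0 - \bE[Z] \le 2\lambda K N.
\end{equation*}
Summing over $a$ in an orthonormal basis of $S^D$, we get
\begin{equation*}
\bE\big[|R_k - \bE R_k|^2\big] \le 2D^2 \lambda K^3 N^{3/2}.
\end{equation*}
This holds for every $k \in \{2,\ldots,K-1\}$, and also for $R_K := 0$. The matrix
\begin{equation*}
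\bE_k[m_{k+1} m_{k+1}^*] = R_k - \bE_k[R_{k+1}]
\end{equation*}
is thus within $C\lambda^{1/2} K^{3/2} N^{3/4}$ of its mean in $L^2$. By \eqref{e.mart}, it differs from $m_k m_k^*$ by a matrix of norm at most $\Delta_k$. This proves \eqref{e.step2}.

\emph{Step 3.} We average over the levels. By the orthogonality of martingale increments,
\begin{equation*}
\sum_{k=2}^{K-1} \rho_k \le \frac 1 N \bE\big[|m_K|^2\big] \le 1, \qquad \text{so that} \qquad \frac 1 K \sum_{k=2}^{K-1} \big(\rho_k + \rho_k^{1/2}\big) \le \frac{2}{\sqrt K}.
\end{equation*}
Inserting \eqref{e.step1} and \eqref{e.step2} into \eqref{e.error} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Proposition~\ref{p.lip}, we may assume that each $P_N$ has finite support. Fix $K$. The variable $X_1$ does not depend on $\zeta_1$, so \eqref{e.cascade} and Jensen's inequality give
\begin{equation}
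\label{e.jensen}
\bar F_N(t,\mu_q) - G_N(t,q) = \frac 1 {N\zeta_1} \log \E\,e^{\zeta_1(X_1 - \E X_1)} \ge 0.
\end{equation}
If $X$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then for every $\zeta \in \R$,
\begin{equation}
\label{e.gauss.conc}
\log \E\,e^{\zeta(X - \E X)} \le \frac{\zeta^2 \ell^2}{2},
\end{equation}
see \cite[Theorem~5.5]{BLM}. For $t = 0$, the variable $X_1$ is a function of $z_1$ alone, and its gradient $\sqrt{2q_1}\,m_1$ has squared norm at most $2N|q_1|$. The quantity in \eqref{e.jensen} is then at most $N^{-1/2}|q_1|$. Hence, for every $q \in \bar U_K$,
\begin{equation*}
\lim_{N \to \infty} G_N(0,q) = \psi(\mu_q) = f^{(K)}(0,q).
\end{equation*}
In view of \eqref{e.grad} and Proposition~\ref{p.super}, we can apply Proposition~\ref{p.comp} with $u = f^{(K)}$ and $\ep = CK^{-1/2}$. Together with \eqref{e.jensen}, this shows that for all $t \ge 0$ and $q \in \bar U_K$,
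\begin{equation*}
\liminf_{N \to \infty} \bar F_N(t,\mu_q) \ge f^{(K)}(t,q) - \frac{Ct}{\sqrt K}.
\end{equation*}
Given $\mu \in \mcl P_2^\uparrow(S^D_+)$, we choose $q = q^{(K)}(\mu)$ and use \eqref{e.lip} to get
\begin{equation*}
\liminf_{N \to \infty} \bar F_N(t,\mu) \ge f^{(K)}\big(t,q^{(K)}(\mu)\big) - \frac{Ct}{\sqrt K} - \|M_\mu - M_{\mu_q}\|_{L^1}.
\end{equation*}
The path $M_{\mu_q}$ is obtained by averaging $M_\mu$ over intervals of length $1/K$, so it converges to $M_\mu$ in $L^1$ as $K \to \infty$. By \eqref{e.def.f}, the right side tends to $f(t,\mu)$.
\end{proof}

\end{document}
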